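\documentclass[12pt,a4paper]{amsart}

\title[Hyperbolic planes in relatively hyperbolic groups]{A short construction of hyperbolic planes in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bdry}{\partial_\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\begin{abstract}
Mackay and Sisto proved that a one-ended group which is hyperbolic relative to
virtually nilpotent subgroups, and has no splitting over a parabolic subgroup,
contains a quasi-isometrically embedded hyperbolic plane. Their plane is
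transversal to the peripheral subgroups and to suitable hyperbolic subgroups.
We give a short proof of this theorem, which also allows arbitrary one-ended
peripheral subgroups.

The main idea is to build the plane in the Cayley graph by a local subdivision
rule. Such a rule produces only finitely many configurations, and this replaces
all metric estimates on the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Gromov's surface subgroup question has a coarse counterpart: which groups
contain a quasi-isometrically embedded copy of $\HH^2$? Bonk and
Kleiner~\cite{BK05} proved that every one-ended hyperbolic group does. Mackay
and Sisto extended this to relatively hyperbolic groups. Their planes are
moreover \emph{transversal}, that is, they meet neighbourhoods of peripheral
cosets in uniformly bounded sets (Definition~\ref{def-transversal}).

\begin{theorem}[{Mackay--Sisto \cite[Theorem 1.3]{MS20}}]\label{thm-ms}
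Let $G$ be a finitely generated group which is hyperbolic relative to $\cP_1$
and also relative to $\cP_1\cup\cP_2$, where the members of $\cP_1$ are
non-elementary and virtually nilpotent, and the members of $\cP_2$ are
hyperbolic. Assume that $G$ is one-ended and has no splitting over a subgroup of
a conjugate of a member of $\cP_1$, and that for no $H\in\cP_2$ does the limit
set $\bdry H$ locally disconnect $\bdry(G,\cP_1)$.

Then some quasi-isometric embedding $\HH^2\to G$ is transversal in
$(G,\cP_1\cup\cP_2)$.
\end{theorem}

Here a closed proper subset $V$ \emph{does not locally disconnect} a space if
$U\setminus V$ is connected for each connected open set $U$. As usual,
peripheral subgroups are understood to be proper.

The proof in \cite{MS20}, which is the only one we know of, follows Bonk and
Kleiner in working with a visual metric on the boundary. It shows that the
boundary is doubling and linearly connected, and that the peripheral limit sets
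are uniformly separated, porous and avoidable. It then extends Tukia's theorem
on quasi-arcs \cite{Tuk96,Mac08} to produce a quasi-arc which keeps away from
all these sets. Theorems of Tukia--V\"ais\"al\"a \cite{TV80} and Bonk--Schramm
\cite{BS00} turn the arc into a half-plane. For hyperbolic groups, Hruska and
Ruane \cite{HR23} have given an elementary proof of linear connectedness, after
which they too appeal to quasi-arcs.

We give a proof that needs none of these steps. It does not use a metric on the
boundary, or even local connectedness, and it yields a more general statement.

\begin{theorem}\label{thm-main}
Let $G$ be a finitely generated group which is hyperbolic relative to $\cP_1$
and also relative to $\cP=\cP_1\cup\cP_2$. Assume that
\begin{enumerate}
\item every member of $\cP_1$ is one-ended,
\item $G$ is one-ended and has no splitting over a subgroup of a conjugate of a
member of $\cP_1$, and
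\item $\bdry(G,\cP_1)\setminus\bdry H$ is connected for every $H\in\cP_2$.
\end{enumerate}
Then some quasi-isometric embedding $\HH^2\to G$ is transversal in $(G,\cP)$.
\end{theorem}

Theorem~\ref{thm-ms} is a special case. Indeed, a finitely generated virtually
nilpotent group is either virtually cyclic or one-ended, which gives (1). The
boundary is connected by Theorem~\ref{thm-cut} below, and taking $U$ to be the
whole boundary gives (3).

The existence of planes for general peripheral subgroups is recorded as an open
question in \cite[Remark 6.25]{Sta25}. Theorem~\ref{thm-main} answers it for the
groups satisfying (1) and (2). On the other hand, we do not recover the results
of \cite{MS20} on linear connectedness and on quasi-arcs in general metric
spaces, which have other uses.

Our strategy is as follows. The \emph{height} of an element of $G$ is its
distance from the identity in the cusped space of $(G,\cP)$. By a compactness
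argument, we assign to each element a connected set of nearby elements of
greater height, its \emph{children}, so that adjacent elements share a child. A
line of descent is then a quasi-geodesic of the cusped space which never leaves
$G$, and this makes transversality automatic. The descendants of an element
accumulate on a subset of the boundary, its \emph{tile}. Children are chosen by
a local rule, so there are only finitely many tiles up to translation, and tiles
which do not meet are uniformly separated. Finally, we repeatedly subdivide a
chain of tiles, deleting loops as we go. The successive chains are the
horizontal layers of a sector in the desired plane.

Several of the ingredients are old. The compactness argument is modelled on the
one Bestvina and Mess use for their condition $(\ddagger_M)$
\cite[Proposition 3.3]{BM91}; see \cite{HR23} for an exposition and
\cite{Bow99a,DG08} for relative versions. What is different here is that paths
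are taken in the Cayley graph while heights are measured in the cusped space.
Going around a parabolic point by means of one-endedness is an idea used in
\cite{MS20}. The finiteness of tiles is Cannon's cone type argument
\cite{Can84}. Nested simple chains come from the classical construction of arcs
in Peano continua \cite[Chapter 3]{HY61}, and sets which either meet or are well
separated are also the key to \cite{Mac08}. The choice of interval lengths in
Lemma~\ref{lem-balls} is in the spirit of \cite{TV80}, and the passage from
large balls to a whole plane is as in \cite{BK05,MS20}.

Apart from basic hyperbolic geometry we quote two results, both purely
topological. The first is the cut point theorem, on which \cite{BK05} and
\cite{MS20} also rely. The second describes how the boundary changes when
peripheral subgroups are added, and is needed only if $\cP_2\neq\emptyset$.

\subsection{Outline}
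Section~\ref{sec-defs} contains the definitions and the two quoted results.
Children are constructed in Section~\ref{sec-push}, and tiles and chains in
Section~\ref{sec-tiles}. Theorem~\ref{thm-main} is proved in
Section~\ref{sec-plane}.

\subsection{Notation}
From now on $G$, $\cP_1$ and $\cP$ are as in Theorem~\ref{thm-main}. We discard
any finite members of $\cP_2$, since they affect neither relative hyperbolicity
nor transversality.

Fix a finite generating set of $G$ which contains a generating set of each
member of $\cP$. Let $\Gamma$ be the Cayley graph, $d_G$ the word metric and
$B_G(x,r)$ the closed ball in $G$. We identify a subset of $G$ with the subgraph
of $\Gamma$ that it spans, so a path in $\Gamma$ lies in a set when its vertices
do. A \emph{ray} in $\Gamma$ is an infinite edge path, not necessarily geodesic.

\section{Relatively hyperbolic groups and their boundaries}\label{sec-defs}

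In this section we recall the cusped space, give a criterion for transversality,
and state what we need to know about boundaries.

\subsection{Basic definitions}
We use the model of Groves and Manning \cite{GM08}; see \cite{Hru10} for its
equivalence with the others. Let $Q=gP$, $P\in\cP$, be a \emph{peripheral
coset}, with its own path metric $d_Q$. The \emph{horoball} on $Q$ has vertices
$(q,i)$ for $q\in Q$ and integers $i\geq0$. It has an edge from $(q,i)$ to
$(q,i+1)$, and an edge from $(q,i)$ to $(q',i)$ whenever $0<d_Q(q,q')\leq 2^i$.
The \emph{cusped space} $X$ is obtained from $\Gamma$ by gluing each horoball to
its coset along level $i=0$.

The graph $X$ is locally finite and $G$ acts on it by automorphisms. Relative
hyperbolicity means that its path metric $d$ is Gromov hyperbolic, and
$\bdry(G,\cP)$ is by definition $\bdry X$. On $G$ we have $d\leq d_G$.
Conversely, by local finiteness, a bound on $d(x,y)$ gives a bound on
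$d_G(x,y)$. We write
\[
 |x|=d(e,x),\qquad (x|y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big),
\]
and $(x|y)=(x|y)_e$.

We use the following standard facts (see \cite[Chapter III.H]{BH99}). There is a
constant $\delta$ such that:
\begin{itemize}
\item $(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta$;
\item for $t\leq(x|y)$, the points at distance $t$ from $e$ on geodesics $[e,x]$
and $[e,y]$ are at most $\delta$ apart;
\item each side of a geodesic triangle, possibly with ideal vertices, lies
within $\delta$ of the union of the other two.
\end{itemize}
The product $(x|y)$ equals $d(e,[x,y])$ up to bounded error. If
$x_n\to z\in\bdry X$, then $y_n\to z$ if and only if $(x_n|y_n)\to\infty$, and
in that case the geodesics $[x_n,y_n]$ eventually lie in any given neighbourhood
of $z$. By the Morse lemma, a quasi-geodesic is at uniformly bounded Hausdorff
distance from any geodesic with the same endpoints.

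The vertical rays in the horoball on $Q$ are geodesics. They all converge to the
\emph{parabolic point} $a_Q$, which is the only accumulation point of $Q$, and
different cosets have different parabolic points. The triangle with vertices
$p,q,a_Q$ shows that, for $p,q\in Q$,
\begin{equation}\label{eq-horoball}
 [p,q]\text{ lies within $\delta$ of the vertical rays from $p$ and $q$.}
\end{equation}

As $G$ is not virtually cyclic and its peripheral subgroups are infinite and
proper, $G$ accumulates at every point of $\bdry X$ and contains a loxodromic
element \cite{Bow12}. By joining up the powers of such an element, we obtain
rays $\sigma_+,\sigma_-$ in $\Gamma$ which start at $e$ and converge to
different points of $\bdry X$. In particular,
\begin{equation}\label{eq-rays}
 \sup\{(p|q):p\in\sigma_+,\ q\in\sigma_-\}<\infty .
\end{equation}

All of this applies equally to the cusped space $X_1$ of $(G,\cP_1)$, which we
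build on the same graph $\Gamma$. However, the symbols $d$, $|\cdot|$,
$(\cdot|\cdot)$ and $\sigma_\pm$ will always refer to $X$.

\subsection{Transversality}

\begin{definition}[\cite{MS20}]\label{def-transversal}
A quasi-isometric embedding $f:\HH^2\to(G,d_G)$ is \emph{transversal} in
$(G,\cP)$ if for each $r$ there is $\eta(r)$ such that $f(\HH^2)$ meets the
$r$-neighbourhood of any peripheral coset in a set of diameter at most
$\eta(r)$.
\end{definition}

\begin{lemma}\label{lem-transversal}
If $f:\HH^2\to G$ is a quasi-isometric embedding for both $d_G$ and $d$, then it
is transversal.
\end{lemma}
\begin{proof}
Suppose that $f(a)$ and $f(b)$ are within $r$ of points $p$ and $q$ of one
peripheral coset. The image of $[a,b]$ is a quasi-geodesic of $X$ contained in
$G$. By the Morse lemma, the midpoint $m$ of $[p,q]$ is within some $r'=r'(r)$
of $G$. By \eqref{eq-horoball}, $m$ is within $\delta$ of a point $m'$ on the
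vertical ray from $p$ or from $q$. The distance from $m'$ to the foot of this
ray equals $d(m',G)\leq r'+\delta$. Hence $d(p,q)\leq2r'+4\delta$, which bounds
$d_G(f(a),f(b))$ in terms of $r$.
\end{proof}

\subsection{Topology of the boundary}

\begin{theorem}[Bowditch, Swarup, Dasgupta--Hruska]\label{thm-cut}
If $(G,\cP_1)$ is relatively hyperbolic, and $G$ is one-ended and has no
splitting over a subgroup of a conjugate of a member of $\cP_1$, then
$\bdry X_1$ is connected and has no cut point.
\end{theorem}

Connectedness is \cite[Proposition 10.1]{Bow12}. For cut points, see
\cite{Swa96} if $\cP_1$ is empty and \cite[Theorem 1.1]{DH24} otherwise. For the
virtually nilpotent subgroups of Theorem~\ref{thm-ms}, Bowditch's earlier
results \cite{Bow99a,Bow99b} suffice.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 2.3]{MOY12}}]\label{thm-collapse}
The identity of $G$ extends to a continuous map
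$\pi:G\cup\bdry X_1\to G\cup\bdry X$ which takes $\bdry X_1$ onto $\bdry X$. The
preimage of each point is either a single point or a translate of $\bdry H$ for
some $H\in\cP_2$.
\end{theorem}

This also follows from \cite{Ger12} and \cite[Theorem A]{GP13}, which show that
each of the two spaces is obtained from a suitable Floyd compactification of $G$
by collapsing the limit sets of its peripheral cosets to points; see also
\cite{Yan14}.

Together with assumption (3) of Theorem~\ref{thm-main}, the two theorems give
the following.

\begin{corollary}\label{cor-connected}
For every $\xi\in G\cup\bdry X$, the set $\bdry X_1\setminus\pi^{-1}(\xi)$ is
connected.
\end{corollary}

\section{Pushing paths outwards}\label{sec-push}

In this section we construct the subdivision rule. Assumptions (1)--(3) of
Theorem~\ref{thm-main} play no further role afterwards.

\begin{proposition}\label{prop-children}
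There are a constant $M\geq1$ and sets $C(x)\subset B_G(x,M)$, for $x\in G$,
with the following properties.
\begin{enumerate}
\item $C(x)$ is non-empty and connected, and $|y|\geq|x|+1$ for all $y\in C(x)$.
\item If $x$ and $y$ are adjacent in $\Gamma$, then
$C(x)\cap C(y)\neq\emptyset$.
\item If $g\in G$ and the function $y\mapsto|gy|-|y|$ is constant on $B_G(x,M)$,
then $C(gx)=gC(x)$.
\end{enumerate}
\end{proposition}

We need two qualitative lemmas, which transfer connectedness from the boundary
to the Cayley graph.

\begin{lemma}\label{lem-local}
Let $U$ be a neighbourhood of $z\in\bdry X_1$ in $X_1\cup\bdry X_1$. Then $z$
has a neighbourhood $V$ such that $G\cap V$ lies in one component of $G\cap U$.
\end{lemma}
\begin{proof}
In this proof, geodesics and peripheral cosets are those of $X_1$.

We first claim that $z$ has a neighbourhood $W\subset U$ such that every
peripheral coset $Q$ which meets $W$ and has $a_Q\neq z$ is contained in $U$. If
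not, there are cosets $Q_n$ with $a_{Q_n}\neq z$, and points $p_n,q_n\in Q_n$
with $p_n\to z$ and $q_n\notin U$. The geodesics $[p_n,q_n]$ all meet some fixed
ball, so by \eqref{eq-horoball} the horoballs on the $Q_n$ all meet a larger
one. A ball meets only finitely many horoballs, so some coset $Q$ occurs
infinitely often. Then $Q$ accumulates at $z$, contradicting $a_Q\neq z$.

If $z=a_Q$ for some $Q$, then $Q\setminus U$ is finite. Since $Q$ is one-ended,
all but finitely many of its vertices lie in one component of $Q\cap U$, and we
remove these finitely many vertices from $W$. Now any two points of $W$ in a
common peripheral coset lie in the same component of $G\cap U$.

Choose $V$ so that every geodesic between points of $G\cap V$ lies in $W$. Two
successive visits of such a geodesic to $G$ are adjacent in $\Gamma$ or belong
to a common peripheral coset. In either case they lie in the same component of
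$G\cap U$.
\end{proof}

\begin{lemma}\label{lem-join}
Let $\xi\in G\cup\bdry X$, and let $F\subset G$ have no accumulation point in
$\bdry X\setminus\{\xi\}$. Then all rays in $G\setminus F$ which converge to
points of $\bdry X\setminus\{\xi\}$ lie in the same component of $G\setminus F$.
\end{lemma}
\begin{proof}
Let $\Omega=\bdry X_1\setminus\pi^{-1}(\xi)$. As $\pi$ is continuous, each
$z\in\Omega$ has a neighbourhood disjoint from $F$. By Lemma~\ref{lem-local},
all elements of $G$ sufficiently close to $z$ lie in one component $A(z)$ of
$G\setminus F$. Since $G$ accumulates at every boundary point, the function
$z\mapsto A(z)$ is well defined and locally constant. By
Corollary~\ref{cor-connected} it takes a single value $A$.

A ray as in the statement accumulates at some point of $\bdry X_1$, and this
point is in $\Omega$ by the continuity of $\pi$. So the ray meets $A$, and
therefore lies in $A$.
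\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-children}]
Choose $c$ so that $c/2-\delta$ exceeds the supremum in \eqref{eq-rays}. Given
$u,w\in G$, the two rays $u\sigma_\pm$ cannot both contain a point $p$ with
$(w|p)_u>c/2$. So on one of them we have $(w|p)_u\leq c/2$ for every vertex $p$,
or equivalently
\begin{equation}\label{eq-escape}
 d(w,p)\geq d(w,u)+d(u,p)-c .
\end{equation}
Choose $R$ so that $B_G(e,R-1)$ contains vertices $p_\pm\in\sigma_\pm$ with
$|p_\pm|>2c$. Taking $w=e$ in \eqref{eq-escape}, we see that each ball
$B_G(x,R-1)$ contains a point $p$ with $|p|>|x|+c$. Thus the sets
\[
 S(x)=\{y\in B_G(x,R):|y|>|x|+c\}
\]
are non-empty. Moreover $S(x)$ meets $S(x')$ if $x$ and $x'$ are adjacent: when
$|x|\geq|x'|$, the point $p$ just found lies in both.

We claim that there is $M\geq R$ such that, for every $x$, the set $S(x)$ lies
in one component of
\[
 \{y\in B_G(x,M):|y|>|x|\}.
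\]
Granting this, let $C(x)$ be that component. Properties (1) and (2) hold by the
previous paragraph. Property (3) holds because the definition of $C(x)$ only
involves the differences $|y|-|x|$ for $y\in B_G(x,M)$.

Suppose that for each $n\geq R$ the claim fails with $M=n$ and $x=x_n$. Put
$w_n=x_n^{-1}$, and for $y\in G$ put
\[
 b_n(y)=|x_ny|-|x_n|=d(w_n,y)-d(w_n,e).
\]
This is an integer of absolute value at most $|y|$. Translating by $w_n$, we
find $u,v\in B_G(e,R)$ with $b_n(u),b_n(v)>c$ which cannot be joined in
$B_G(e,n)\cap\{b_n>0\}$. Let $\alpha$ and $\beta$ be the rays from $u$ and $v$
given by \eqref{eq-escape} for $w=w_n$. Pass to a subsequence along which
$u,v,\alpha,\beta$ do not depend on $n$, the points $w_n$ converge to some
$\xi\in G\cup\bdry X$, and $b_n(y)$ is eventually equal to a constant $b(y)$ for
each $y$.

Let $F=\{b\leq0\}$. If $y\in F$, then $2(y|w_n)=|y|-b_n(y)\geq|y|$ for all large
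$n$, so $F$ can accumulate only at $\xi$. By \eqref{eq-escape} we have
$b_n\geq b_n(u)-c>0$ on $\alpha$, so $\alpha$ misses $F$. The limit of $\alpha$
is not $\xi$, because $(w_n|p)_u\leq c/2$ for all $n$ and all $p\in\alpha$. The
same holds for $\beta$. By Lemma~\ref{lem-join}, $u$ and $v$ are joined by a
finite path on which $b>0$. For large $n$ this path lies in
$B_G(e,n)\cap\{b_n>0\}$, a contradiction.
\end{proof}

\section{Tiles and chains}\label{sec-tiles}

In this section we iterate the rule of Proposition~\ref{prop-children} to embed
a combinatorial model of a sector of $\HH^2$.

\begin{definition}
Consider a rooted tree in which, for some $N$, every vertex has at least $3$ and
at most $N$ successors, listed in a given order. Order each level of the tree
lexicographically, and join consecutive vertices of each level by an edge. We
call the result a \emph{subdivision graph}, and regard it as its vertex set with
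the path metric.
\end{definition}

\begin{proposition}\label{prop-graph}
There are a subdivision graph $Y$ and a map $\phi:Y\to G$ which is a
quasi-isometric embedding for both $d_G$ and $d$.
\end{proposition}

\subsection{Separation of tiles}
Call the elements of $C(x)$ the \emph{children} of $x$. Let $\Delta(x)$ be the
set of \emph{descendants} of $x$: it consists of $x$, its children, their
children, and so on. The \emph{tile} $K(x)\subset\bdry X$ is the set of
accumulation points of $\Delta(x)$. It is non-empty because $\Delta(x)$ is
infinite, and
\begin{equation}\label{eq-union}
 K(x)=\bigcup_{y\in C(x)}K(y).
\end{equation}
Elements adjacent in $\Gamma$ share a child, so their tiles meet.

There is a constant $D$ such that, whenever $y\in\Delta(x)$ and $z\in B_G(y,M)$,
\begin{equation}\label{eq-morse}
 \text{every geodesic $[e,z]$ has a vertex within distance $D$ of $x$.}
\end{equation}
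To see this, go from $e$ to $x$ along the vertices of a geodesic, and then from
$x$ to $y$ through successive children. Each step has length at most $M$ and
increases $|\cdot|$ by at least $1$. This sequence is therefore a quasi-geodesic
with uniform constants, even after appending $z$, and the Morse lemma applies.

\begin{lemma}\label{lem-types}
There are only finitely many sets of the form $x^{-1}\Delta(x)$.
\end{lemma}
\begin{proof}
The \emph{type} of $x$ is the function $v\mapsto|xv|-|x|$ on the vertices $v$ of
$X$ with $|v|\leq D$. There are finitely many types, so it is enough to show
that $\Delta(gx)=g\Delta(x)$ if $x$ and $gx$ have the same type. In that case
$|gv|-|v|$ has a constant value $t$ on the vertices $v$ with $d(v,x)\leq D$.

Suppose that $y\in\Delta(x)$ and $gy\in\Delta(gx)$. For $z\in B_G(y,M)$,
\eqref{eq-morse} gives
\[
 |z|=\min\{|v|+d(v,z):d(v,x)\leq D\},
\]
and the same formula holds with $gz$ and $gx$ in place of $z$ and $x$. Hence
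$|gz|=|z|+t$, and $C(gy)=gC(y)$ by Proposition~\ref{prop-children}(3). By
induction, starting from $y=x$, it follows that $g$ carries each generation of
descendants of $x$ onto the same generation of descendants of $gx$.
\end{proof}

\begin{lemma}\label{lem-gap}
For each $L$ there is an integer $E\geq1$ such that the following holds for all
$n\geq0$ and all $x,y\in G$ with $|x|,|y|\in[n,n+L]$.
\begin{enumerate}
\item If $K(x)\cap K(y)\neq\emptyset$, then $d_G(x,y)\leq E$.
\item If $K(x)\cap K(y)=\emptyset$, then $(x'|y')\leq n+E$ for all
$x'\in\Delta(x)$ and $y'\in\Delta(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $(x'|y')\geq n$ for some $x'\in\Delta(x)$ and
$y'\in\Delta(y)$, since otherwise the tiles are disjoint and (2) holds. The
points at distance $n$ from $e$ on $[e,x']$ and $[e,y']$ are then at most
$\delta$ apart. By \eqref{eq-morse} they are within $L+2D$ of $x$ and $y$
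respectively. So $d(x,y)\leq2L+4D+\delta$, and $x^{-1}y$ belongs to a finite set
depending only on $L$. This proves (1).

By Lemma~\ref{lem-types}, there are now only finitely many possibilities for the
pair of sets $x^{-1}\Delta(x)$ and
$x^{-1}\Delta(y)=(x^{-1}y)\,y^{-1}\Delta(y)$. If the tiles are disjoint, these
two sets have no common accumulation point, so the Gromov products between their
elements are bounded. The largest of the finitely many bounds is a uniform bound
for $(x'|y')_x$. Since $(x'|y')\leq(x'|y')_x+|x|$, this proves (2).
\end{proof}

\subsection{Refining chains}
A \emph{chain} is a finite sequence in $G$ in which the tiles of consecutive
terms meet. For example, a path in $\Gamma$ is a chain. A chain is \emph{simple}
if the tiles of non-consecutive terms are disjoint. Note that a simple chain
with at least three terms has no repetitions. Any chain can be \emph{pruned} to
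a simple chain with the same first and last terms: as long as two
non-consecutive terms have tiles that meet, delete the terms between them.

\begin{proof}[Proof of Proposition~\ref{prop-graph}]
We construct a constant $L\geq M$ and simple chains $J_0,J_1,\ldots$ such that
$|x|\in[n,n+L]$ for every term $x$ of $J_n$.

\vspace{1mm}
{\noindent\bf The first chain: }
By \eqref{eq-morse}, $(x|x')\geq|x|-D$ for $x'\in\Delta(x)$. So if $K(x)$ meets
$K(y)$, then $(x|y)\geq\min\{|x|,|y|\}-D-2\delta$. By \eqref{eq-rays}, a point
far out on $\sigma_+$ and a point far out on $\sigma_-$ therefore have disjoint
tiles. Join them by a path in $\Gamma$, and prune it to get $J_0$. This chain
has at least three terms. Choose $L\geq M$ so that $|x|\leq L$ on $J_0$, and let
$E$ be given by Lemma~\ref{lem-gap}.

\vspace{1mm}
{\noindent\bf Inductive step: }
For a term $x$ of $J_n$, put $C_n(x)=C(x)$ if $|x|=n$, and $C_n(x)=\{x\}$
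otherwise. This set is connected, its elements have heights in $[n+1,n+1+L]$,
and their tiles have union $K(x)$ by \eqref{eq-union}. For each pair of
consecutive terms $x,x'$ of $J_n$, we can thus choose a point of $C_n(x)$ and a
point of $C_n(x')$ whose tiles meet. Join the (at most two) points chosen for
$x$ by a path in $C_n(x)$. Listing these paths in order gives a chain, which we
prune to get $J_{n+1}$.

The chain $J_{n+1}$ is divided into consecutive \emph{blocks}, one for each term
$x$ of $J_n$, and the block of $x$ lies in $C_n(x)$. No block is empty. Indeed,
pruning keeps the first and last terms, and if an intermediate block disappeared
then the tiles of two non-consecutive terms of $J_n$ would meet.

\vspace{1mm}
{\noindent\bf The graph: }
Let $k=3E$. By iteration, $J_{n+k}$ is divided into consecutive non-empty
blocks, one for each term $x$ of $J_n$, and the block of $x$ lies in
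$\Delta(x)\cap B_G(x,kM)$. So each block has at most $N=\#B_G(e,kM)$ terms.

Suppose that $x$ is an \emph{interior} term of $J_n$, meaning neither the first
nor the last. Let $y$ and $y'$ be the terms of $J_{n+k}$ just before and just
after its block. They descend from the two neighbours of $x$, whose tiles are
disjoint. Lemma~\ref{lem-gap}(2) gives
\[
 d(y,y')=|y|+|y'|-2(y|y')\geq2(n+k)-2(n+E)=4E .
\]
Consecutive terms are at most $E$ apart by Lemma~\ref{lem-gap}(1), so the block
of $x$ has at least three terms. All of them are interior terms of $J_{n+k}$.

We now define $Y$. Its root is an interior term of $J_0$. A vertex at level $n$
is a term of $J_{kn}$, and its successors are the terms of its block in
$J_{k(n+1)}$. Each level is thus a run of consecutive terms of a chain. Let
$\phi$ send each vertex to the corresponding element of $G$.

\vspace{1mm}
{\noindent\bf Distance estimates: }
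The map $\phi$ sends adjacent vertices to points at $d_G$-distance at most
$\max\{E,kM\}$, so it is Lipschitz for $d_G$. As $d\leq d_G$, it remains to
prove the lower bound for $d$.

Let $u,v\in Y$ be at levels $l,m$. Let $n\leq\min\{l,m\}$ be the largest level
at which their ancestors are equal or consecutive, where a vertex counts as its
own ancestor. Then $d_Y(u,v)\leq l+m-2n+1$. If $n=\min\{l,m\}$, then
\[
 (\phi(u)|\phi(v))\leq\min\{|\phi(u)|,|\phi(v)|\}\leq kn+L .
\]
Otherwise the ancestors at level $n+1$ have disjoint tiles, and
Lemma~\ref{lem-gap}(2) gives $(\phi(u)|\phi(v))\leq k(n+1)+E$. Since
$|\phi(u)|\geq kl$ and $|\phi(v)|\geq km$, in both cases
\begin{align*}
 d(\phi(u),\phi(v))&\geq k(l+m-2n)-2(L+k+E)\\
 &\geq d_Y(u,v)-1-2(L+k+E).\qedhere
\end{align*}
\end{proof}

\section{Building the plane}\label{sec-plane}

It remains to compare a subdivision graph with $\HH^2$, for which we use the
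upper half-plane model.

\begin{lemma}\label{lem-balls}
Let $Y$ be a subdivision graph. Every ball of $\HH^2$ embeds quasi-isometrically
in $Y$, with constants independent of its radius.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $N$. We assign to each vertex $v$ a
half-open interval $I(v)$, of length $\ell(v)$. The root gets $[0,1)$. Each
$I(v)$ is divided among the successors of $v$, in order: the first and the last
get a third each, and the others share the middle third equally. Then
\begin{align}
 1/(3N)\leq\ell(u)/\ell(v)&\leq1/3 &&\text{if $u$ is a successor of $v$,}
 \label{eq-vertical}\\
 1/N\leq\ell(u)/\ell(v)&\leq N &&\text{if $u$ and $v$ are consecutive.}
 \label{eq-horizontal}
\end{align}
The second estimate is clear if $u$ and $v$ are successors of the same vertex.
Otherwise they are the last and first successors of two consecutive vertices,
whose lengths have the same ratio, and it follows by induction.

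Define $\theta:Y\to\HH^2$ by $\theta(v)=(\min I(v),\ell(v))$. For adjacent
vertices, the second coordinates are comparable, and the first coordinates
differ by at most the larger of the second coordinates. So $\theta$ is
Lipschitz.

Let $\Sigma=(0,1)^2\subset\HH^2$. For $a=(s,t)\in\Sigma$, let $\psi(a)$ be the
deepest vertex $v$ with $s\in I(v)$ and $\ell(v)\geq t$. Then
$t\leq\ell(v)\leq3Nt$, so $\theta(\psi(a))$ is at bounded distance from $a$. As
$\theta$ is Lipschitz, $\psi:\Sigma\to Y$ satisfies the lower bound required of
a quasi-isometric embedding.

For the upper bound, choose $\epsilon>0$ so that any two points $a=(s,t)$ and
$a'=(s',t')$ at hyperbolic distance at most $\epsilon$ satisfy $|s-s'|\leq t/N$
and $t/2\leq t'\leq2t$. Take such a pair in $\Sigma$. By \eqref{eq-horizontal},
$s'\in I(u)$ for a vertex $u$ equal or consecutive to $\psi(a)$. The intervals
of $u$ and $\psi(a')$ both contain $s'$, so one of these vertices is an ancestor
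of the other. Both intervals have length comparable to $t$, so by
\eqref{eq-vertical} the two vertices are a bounded number of levels apart. Hence
$d_Y(\psi(a),\psi(a'))$ is bounded. By subdividing geodesics, we get the
required upper bound on every convex subset of $\Sigma$.

Finally, $\Sigma$ contains hyperbolic balls of every radius, centred at
$(1/2,t)$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $o\in\HH^2$. By Lemma~\ref{lem-balls} and Proposition~\ref{prop-graph},
there are a constant $\lambda$ and, for each $n$, a map $f_n$ from the ball of
radius $n$ about $o$ to $G$, such that
\begin{equation}\label{eq-qi}
\begin{split}
 \lambda^{-1}d_{\HH^2}(a,b)-\lambda&\leq d(f_n(a),f_n(b))\\
 &\leq d_G(f_n(a),f_n(b))\leq\lambda\,d_{\HH^2}(a,b)+\lambda .
\end{split}
\end{equation}
Translate so that $f_n(o)=e$, and set $f_n=e$ outside the ball. For each
$a\in\HH^2$ the values $f_n(a)$ then lie in a finite set. By Tychonoff's theorem
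there is a map $f:\HH^2\to G$ which, on any given finite set, agrees with $f_n$
for infinitely many $n$. So $f$ satisfies \eqref{eq-qi} for all $a,b\in\HH^2$.
It is a quasi-isometric embedding for both $d_G$ and $d$, and is transversal by
Lemma~\ref{lem-transversal}.
\end{proof}

\end{document}
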